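\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Li}{\operatorname{Li}}
\allowdisplaybreaks
\begin{document}

\title{Neutron Beta Decay in a Left-Right Symmetric Model:\\ Recoil Spectrum and Total Rate at Order $\alpha$ in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the decay $n\to p+e^-+\bar\nu\,(+\gamma)$ with arbitrary real left- and right-handed couplings, including the outer QED correction of order $\alpha$. The main result is the distribution of the recoil proton in momentum and angle, with four-body kinematics and exact dependence on the electron mass. Its radiative correction has so far required numerical integration. For light neutrinos we obtain it in closed form, in terms of polylogarithms of weight at most three, and we also give the corrected total rate in closed form. For a massive neutrino we include the interference of left and right currents and reduce the distribution to single integrals of elementary functions.
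\end{abstract}
\maketitle

\section{Introduction}

The beta decay of the free neutron is the simplest semileptonic decay of a baryon. Its rate and its angular correlations fix the weak couplings of the nucleon. They also test the left-right symmetric models, in which a right-handed current accompanies the usual left-handed one \cite{Beg,Dubbers}. Because the antineutrino escapes, several of these tests rely on the recoil proton, through its energy spectrum \cite{aSPECT} or its asymmetry with respect to the neutron spin \cite{Schumann}.

Guti\'errez-Rodr\'{\i}guez, Hern\'andez-Ru\'{\i}z, L\'opez-Gonz\'alez and Maya \cite{Source} treated the decay with a leptonic current $V+\lambda A$. They gave analytic expressions for the electron spectrum and the total rate at tree level, keeping the electron mass and the proton recoil. Tree-level results are also available with nucleon structure \cite{Nachtmann,Wilkinson}, and with general couplings and massive neutrinos \cite{Barry,Ludl}. The largest effect missing at tree level is electromagnetic. It changes the rate by several per cent and distorts all the spectra.

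When the proton is not observed, the correction of order $\alpha$ is known analytically: for the electron spectrum \cite{Sirlin67}, the electron asymmetry \cite{Shann} and the antineutrino spectrum \cite{Sirlin11}. Corrections of order $\alpha^2$ have been computed recently \cite{Cao,Crosas}. The situation is different when the proton momentum is fixed, since this constrains the electron, the antineutrino and the photon together. The bremsstrahlung integrals at a fixed point of the Dalitz plot can be done analytically, with long results (see the review in \cite{Gluck23}). The proton spectrum and asymmetry have been obtained by numerical or semianalytical integration \cite{Gluck93,Gluck96,Ivanov,Seng}. Gl\"uck \cite{Gluck23} argues that the simple analytic integration available for the electron spectrum is not possible for the recoil spectrum. The recent treatment of recoil spectroscopy by Hayen \cite{Hayen} also evaluates this correction numerically.

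In this work we carry out the integration, for general left and right couplings and a polarized neutron. The proton distribution is Eq.~(\ref{master}), with the functions (\ref{X})--(\ref{U}). For light neutrinos, Eq.~(\ref{closed}) removes the last integral. This gives the recoil counterpart of the functions of Sirlin and Shann. The total rate is Eq.~(\ref{total}). We have not found these formulas in the literature.

The calculation has two steps. First, the electron and the photon are treated as one object of variable mass. This device is standard in inclusive $B$ decays \cite{Bdecay}, and it is close to Sirlin's treatment of the antineutrino spectrum \cite{Sirlin11}. Second, the boundaries of the four-body phase space are unfolded into a single interval of rapidity, on which the integrals are simple.

Section II defines the model and the approximations. Section III contains the calculation. Section IV gives the checks, the consequences and the limitations. The integrals are evaluated in the Appendix.

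\section{Theoretical Model}

We set $m_e=1$ and write $\Delta=m_n-m_p$. The antineutrino has mass $\mu$, and the rates for different mass eigenstates are added. The amplitude is
\begin{align}
{\cal M}=\frac{G_F}{\sqrt2}\Big\{&[\bar u_p\gamma^\alpha(F_L-G_L\gamma_5)u_n]\,[\bar u_e\gamma_\alpha(1-\gamma_5)v_\nu]\nonumber\\
+&[\bar u_p\gamma^\alpha(F_R+G_R\gamma_5)u_n]\,[\bar u_e\gamma_\alpha(1+\gamma_5)v_\nu]\Big\}.\label{amp}
\end{align}
The four couplings are real and include the mixing matrix elements. The amplitude of Ref.~\cite{Source}, with currents $\gamma^\alpha(1-\rho\gamma_5)$ and $\gamma_\alpha(1+\lambda\gamma_5)$, is the special case
\begin{equation}
F_L=\frac{1-\lambda}{2},\qquad F_R=\frac{1+\lambda}{2},\qquad G_L=\rho F_L,\qquad G_R=-\rho F_R.\label{special}
\end{equation}

For a neutron at rest with polarization ${\bf n}$, and at leading order in $\Delta/m_p$, the tree-level distribution is \cite{JTW,Ludl}
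\begin{align}
d\Gamma={}&\frac{G_F^2\xi}{8\pi^5}\,\frac{d^3p_e}{2E_e}\frac{d^3p_\nu}{2E_\nu}\,\delta(\Delta-E_e-E_\nu)\nonumber\\
&\times\big\{E_eE_\nu+a\,{\bf p}_e\cdot{\bf p}_\nu+c\,\mu\, m_e+{\bf n}\cdot(A\,E_\nu{\bf p}_e+B\,E_e{\bf p}_\nu)\big\},\label{tree}
\end{align}
where
\begin{gather}
\xi=F_L^2+F_R^2+3(G_L^2+G_R^2),\qquad a\xi=F_L^2+F_R^2-G_L^2-G_R^2,\nonumber\\
(A+B)\xi=4(F_LG_L-F_RG_R),\qquad (B-A)\xi=4(G_L^2-G_R^2),\nonumber\\
c\,\xi=-2(F_LF_R+3G_LG_R).
\end{gather}
The term with $c$ is the interference of the left and right lepton currents.

We compute the terms of order $\alpha$ for static nucleons, neglecting $\alpha\Delta/m_p$. The energy-independent inner corrections are absorbed in the four couplings, with the convention of Ref.~\cite{Sirlin67}. The recoil terms of order $\alpha^0$ are known \cite{Nachtmann,Wilkinson,Ludl} and are to be added to our formulas.

\section{Decay of the Neutron}

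We use the notation
\begin{gather}
E=\cosh\eta,\qquad p=\sinh\eta,\qquad \beta=p/E,\qquad \varphi(\eta)=\eta\coth\eta-1,\qquad L=\tfrac32\ln m_p-\tfrac38,\nonumber\\
D(\eta)=\int_0^\eta 2\tau\coth\tau\,d\tau,\qquad \chi(\eta)=\int_0^\eta\frac{\tau\,d\tau}{\sinh\tau},\qquad \Lambda(\eta)=\int_0^\eta D(\tau)\,d\tau.
\end{gather}
The functions $D$ and $\chi$ are odd and $\Lambda$ is even. For $\eta>0$,
\begin{align}
D&=\eta^2+\Li_2(1-e^{-2\eta}),\nonumber\\
\chi&=\frac{\pi^2}{4}+\eta\ln\tanh\frac\eta2-\Li_2(e^{-\eta})+\Li_2(-e^{-\eta}),\\
\Lambda&=\frac{\eta^3}{3}+\frac{\pi^2\eta}{6}+\eta\Li_2(e^{-2\eta})+\Li_3(e^{-2\eta})-\zeta(3).\nonumber
\end{align}
The Coulomb correction $\pi\alpha/\beta$ will enter through $\hat D=D-\frac{\pi^2}{2}\operatorname{sgn}\eta$.

\subsection{Amplitude of Transition}

A static proton with velocity $v=(1,{\bf 0})$ couples to the photon independently of its spin. The radiative corrections therefore replace $\bar u_e$ by $\bar u_eO$, with the same matrix $O$ in both terms of Eq.~(\ref{amp}).

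We take two standard results from the literature. Let $\eta$ be the electron rapidity and $m_\gamma$ a photon mass. The virtual correction is \cite{Sirlin67} (see also Sec.~2.2 of Ref.~\cite{Cao})
\begin{gather}
O=1+\frac{\alpha}{2\pi}({\cal A}+{\cal B}\slashed v),\qquad \operatorname{Re}{\cal B}=-\frac{\eta}{p},\nonumber\\
\operatorname{Re}{\cal A}=\frac32\ln m_p-\frac{11}{8}+2\varphi\ln m_\gamma+\frac{\eta-D+\pi^2}{\beta}.\label{virt}
\end{gather}
Real photons with $v\cdot k<\varepsilon$ multiply the tree-level rate by
\begin{equation}
\frac\alpha\pi\Big[2\varphi\ln\frac{2\varepsilon}{m_\gamma}+1+\frac{\eta-D}{\beta}\Big].\label{soft}
\end{equation}
The soft integrand is symmetric in $v$ and $p_e$, so Eq.~(\ref{soft}) also holds for the cut $p_e\cdot k<\varepsilon$.

For a hard photon with polarization $\epsilon$, put $\omega=v\cdot k$, $\kappa=p_e\cdot k$ and $J=p_e/\kappa-v/\omega$. Up to a factor of the charge, $O_\gamma=J\cdot\epsilon^*+\slashed\epsilon^*\slashed k/(2\kappa)$. Using $J\cdot k=k^2=0$,
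\begin{equation}
{\cal T}\equiv\sum_\epsilon\bar O_\gamma(\slashed p_e+1)O_\gamma=-J^2(\slashed p_e+1)+\slashed J+\frac{1-p_e\cdot J}{\kappa}\,\slashed k.\label{T}
\end{equation}

We now fix the total momentum $P$ of the electron and the photon, and define
\begin{align}
\Sigma(P)=\int\frac{d^3p_e}{2E_e}\Big\{&\delta^4(P-p_e)\,\bar O(\slashed p_e+1)O\nonumber\\
&+4\pi\alpha\int\frac{d^3k}{(2\pi)^32\omega}\,\delta^4(P-p_e-k)\,{\cal T}\Big\}.
\end{align}
From here on $\eta$ is the rapidity of $P$, so that $s=P^2$, $P_0=\sqrt s\,E$ and $b\equiv|{\bf P}|=\sqrt s\,p$. Then $\kappa=(s-1)/2$ is fixed, and
\begin{gather}
{\cal T}=-J^2(\slashed P+1)+\frac{\slashed P}{\kappa}-\frac{\slashed v}{\omega}+\Big(\frac1{\omega^2}-\frac{P_0}{\omega\kappa}+\frac1\kappa\Big)\slashed k,\nonumber\\
-J^2=\frac{2P_0}{\omega\kappa}-\frac1{\kappa^2}-\frac2\kappa-\frac1{\omega^2}.
\end{gather}
The two-body phase space, with its factor $4\pi\alpha$, is $\alpha\,d\omega/(4\pi b)$ between the limits $\kappa/(P_0\pm b)$. After the azimuthal average, ${\bf k}$ lies along ${\bf P}$ with component $(P_0\omega-\kappa)/b$. The integrals of $\omega^{-2}$, $\omega^{-1}$, $1$ and $\omega$ are $2b/\kappa$, $2\eta$, $2b\kappa/s$ and $2bP_0\kappa^2/s^2$. The hard part of $\Sigma$ is therefore
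\begin{equation}
\frac\alpha\pi\Big\{\frac{2\varphi}{s-1}(\slashed P+1)+\frac{\varphi}{b^2}(\slashed P-P_0\slashed v)+\frac{s-1}{4s^2}\slashed P\Big\}.\label{hard}
\end{equation}

We join Eqs.~(\ref{virt}), (\ref{soft}) and (\ref{hard}) at $s-1=2\varepsilon$. Both $m_\gamma$ and $\varepsilon$ cancel, and the pole becomes the distribution defined by
\begin{equation}
\langle h\rangle\equiv\int_1^{s_m}\frac{h(s)\,ds}{(s-1)_+}=h(1)\ln(s_m-1)+\int_1^{s_m}\frac{h(s)-h(1)}{s-1}\,ds.
\end{equation}
The result has the form $\Sigma=\gamma_\alpha\Sigma^\alpha+\Sigma_m$, plus a term $i\operatorname{Im}{\cal B}\,[\slashed P,\slashed v]$. That term does not contribute. It has an even number of Dirac matrices, so it drops out of the left-left and right-right traces. For real couplings it is purely imaginary in the left-right trace and cancels against the complex conjugate.

With $\Sigma^z$ the component of $\boldsymbol\Sigma$ along ${\bf P}$, we have
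\begin{align}
b\Sigma^0={}&\delta(s-1)\,pE+\frac\alpha\pi\Big\{\delta(s-1)\big[LpE+\eta\cosh2\eta-2E^2\hat D\big]\nonumber\\
&\qquad+\frac{2s(\eta E^2-pE)}{(s-1)_+}+\frac{(s-1)pE}{4s}\Big\},\nonumber\\
\Sigma^z={}&\delta(s-1)\,p+\frac\alpha\pi\Big\{\delta(s-1)\big[Lp+2\eta E-2E\hat D\big]\nonumber\\
&\qquad+\frac{2\sqrt s(\eta E-p)}{(s-1)_+}+\frac{\varphi}{\sqrt s\,p}+\frac{(s-1)p}{4s^{3/2}}\Big\},\label{Sigma}\\
b\Sigma_m={}&\delta(s-1)\,p+\frac\alpha\pi\Big\{\delta(s-1)\big[Lp+\eta E-2E\hat D\big]+\frac{2\sqrt s(\eta E-p)}{(s-1)_+}\Big\}.\nonumber
\end{align}
The traces leading to Eq.~(\ref{tree}) are linear in $\slashed p_e+m_e$. The corrected distribution thus follows from Eq.~(\ref{tree}) by the replacements
\begin{equation}
\frac{d^3p_e}{2E_e}\,(E_e,{\bf p}_e,m_e)\to d^4P\,(\Sigma^0,\boldsymbol\Sigma,\Sigma_m),\qquad \delta(\Delta-E_e-E_\nu)\to\delta(\Delta-P_0-E_\nu).\label{rule}
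\end{equation}

\subsection{Differential Decay Rate}

The proton momentum is $-{\bf q}$, where $q^\alpha=P^\alpha+p_\nu^\alpha=(\Delta,{\bf q})$. We define
\begin{equation}
q=|{\bf q}|,\qquad Q=\Delta^2-q^2,\qquad \tanh\theta=q/\Delta,\qquad \varphi_\theta=\varphi(\theta).
\end{equation}
The physical region is $Q>(1+\mu)^2$.

Let $\Theta$ equal one if $P_0<\Delta$ and $(q-P)^2>\mu^2$, and zero otherwise. Let $\delta_+$ be the corresponding mass-shell delta function. We introduce three scalar functions $X$, $Y$ and $U$ of $\Delta$ and $q$:
\begin{equation}
\int d^4P\,\Sigma^0\Theta=\frac{\pi\Delta}{12}X,\qquad \int d^4P\,\boldsymbol\Sigma\,\Theta=\frac{\pi{\bf q}}{12}Y,\qquad \int d^4P\,\Sigma_m\delta_+=\frac{\pi}{2Q}U.
\end{equation}
Since $\partial_\Delta\Theta=2E_\nu\delta_+$ and $\nabla_{\bf q}\Theta=-2{\bf p}_\nu\delta_+$, every factor of the antineutrino momentum in Eq.~(\ref{tree}) becomes a derivative. If $\vartheta$ is the angle between the proton and ${\bf n}$, we obtain
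\begin{equation}
\boxed{\begin{aligned}
\frac{d\Gamma}{dq\,d\cos\vartheta}=\frac{G_F^2\xi}{96\pi^3}\Big\{&q^2\partial_\Delta(\Delta X)-a\,\partial_q(q^3Y)+12\,c\mu\,\frac{q^2U}{Q}\\
&-|{\bf n}|\,q^2\cos\vartheta\,\big(A\,q\,\partial_\Delta Y-B\,\Delta\,\partial_qX\big)\Big\}.
\end{aligned}}\label{master}
\end{equation}
Here $\partial_\Delta$ is taken at fixed $q$, and $\partial_q$ at fixed $\Delta$.

To compute $X$, $Y$ and $U$ we use $d^4P=\pi b^2\,ds\,d\eta\,dx$, where $x$ is the cosine of the angle between ${\bf P}$ and ${\bf q}$. The mass runs up to $s_m=(\sqrt Q-\mu)^2$. Define $\sigma$, $y$ and $w$ by
\begin{equation}
\sigma=Q+s-\mu^2=2\sqrt{sQ}\cosh y,\qquad w=2\sqrt{sQ}\sinh y\ge0,
\end{equation}
and put
\begin{equation}
K(\eta)=\sigma-2\sqrt{sQ}\cosh(\eta-\theta),\qquad \tilde K(\eta)=-K(-\eta).
\end{equation}
The quantity $(q-P)^2-\mu^2$ is linear in $x$ with slope $2qb$, and it equals $K(\pm\eta)$ at $x=\pm1$. Let $h_\pm$ be the step functions of $K(\pm\eta)$. Then
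\begin{gather}
\int dx\,\Theta=\frac{K(\eta)h_+-K(-\eta)h_-}{2qb},\qquad \int x\,dx\,\Theta=\frac{K\tilde K\,(h_+-h_-)}{8q^2b^2},\nonumber\\
\int dx\,\delta_+=\frac{h_+-h_-}{2qb}.
\end{gather}

The three expressions in Eq.~(\ref{Sigma}) are odd in $\eta$, and $K\tilde K$ is even. The terms with $h_-$ therefore extend the integrals to negative $\eta$, and the only remaining condition is $K(\eta)>0$, that is, $|\eta-\theta|<y$. This one interval covers the whole phase space, including the part of the Dalitz plot that only four-body events can reach. With
\begin{equation}
I[f]=\int_{\theta-y}^{\theta+y}fK\,d\eta,\qquad \tilde I[f]=\int_{\theta-y}^{\theta+y}fK\tilde K\,d\eta,
\end{equation}
we have
\begin{gather}
X=\frac{6}{\Delta q}\int_1^{s_m}\!ds\,I[b\Sigma^0],\qquad Y=\frac{3}{2q^3}\int_1^{s_m}\!ds\,\tilde I[\Sigma^z],\nonumber\\
U=\frac Qq\int_1^{s_m}\!ds\int_{\theta-y}^{\theta+y}\!d\eta\;b\Sigma_m.\label{XYU}
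\end{gather}

Apart from the terms with $\hat D$, the integrals over $\eta$ are elementary. They are derived in the Appendix:
\begin{align}
\frac{6s}{\Delta q}I[pE]&=t,&\frac{3\sqrt s}{2q^3}\tilde I[p]&=t,\nonumber\\
\frac{6s}{\Delta q}I[\eta]&=\frac{2\theta}{\sinh2\theta}\,j_0,&\frac{3\sqrt s}{2q^3}\tilde I[\varphi/p]&=\frac{\varphi_\theta\,j_0}{\sinh^2\theta},\label{table}\\
\frac{6s}{\Delta q}I[\eta\cosh2\eta]&=2j_1+2t\,\theta\coth2\theta,&\frac{3\sqrt s}{2q^3}\tilde I[\eta E-p]&=j_1+\varphi_\theta t+\frac{\varphi_\theta(j_0-t)}{2\sinh^2\theta}.\nonumber
\end{align}
The functions of $s$ that appear here do not depend on $\theta$:
\begin{equation}
t=\frac{w^3}{Q^2},\qquad j_0=\frac{12s(y\sigma-w)}{Q},\qquad j_1=\frac{y\sigma(\sigma^2-6sQ)-\frac56w^3+2sQw}{Q^2}.
\end{equation}

The terms with $\hat D$ occur only at $s=1$. A subscript 1 on $\sigma$, $y$ or $w$ denotes the value there. At that point
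\begin{equation}
K=\sigma_1-2\Delta E+2qp,\qquad K\tilde K=-(4QE^2-4\Delta\sigma_1E+\sigma_1^2+4q^2).
\end{equation}
We therefore need continuous primitives $M_1,\dots,M_4$ of $E\hat D$, $E^2\hat D$, $E^3\hat D$ and $pE^2\hat D$. Integration by parts with $D'=2\eta E/p$ gives
\begin{align}
M_1&=p\hat D-2\eta p+2E,\nonumber\\
M_2&=\tfrac12\Lambda-\tfrac{\pi^2}{4}|\eta|+\tfrac12pE(\hat D-\eta)+\tfrac14(p^2-\eta^2),\nonumber\\
M_3&=(p+\tfrac13p^3)\hat D-2\eta(p+\tfrac19p^3)+\tfrac{16}{9}E+\tfrac2{27}E^3,\label{M}\\
M_4&=\tfrac13(E^3-1)\hat D+\tfrac13D-\tfrac23\big[\chi+\eta(E+\tfrac13E^3)-\tfrac43p-\tfrac19p^3\big].\nonumber
\end{align}
We write $\delta M_i=M_i(\theta+y_1)-M_i(\theta-y_1)$.

Now insert Eq.~(\ref{Sigma}) in Eq.~(\ref{XYU}), and use $2\theta\coth2\theta=2\varphi_\theta+2-2\theta/\sinh2\theta$. The result is
\begin{align}
X&=T+\frac\alpha\pi\Big\{V+\frac{2\theta}{\sinh2\theta}W_1-\frac{12}{\Delta q}\big[\sigma_1\delta M_2-2\Delta\,\delta M_3+2q\,\delta M_4\big]\Big\},\label{X}\\
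Y&=T+\frac\alpha\pi\Big\{V+\frac{\varphi_\theta}{\sinh^2\theta}W_2+\frac{3}{q^3}\big[4Q\,\delta M_3-4\Delta\sigma_1\delta M_2+(\sigma_1^2+4q^2)\,\delta M_1\big]\Big\},\label{Y}\\
U&=w_1+\frac\alpha\pi\Big\{(L+\varphi_\theta)w_1+y_1\sigma_1+2\big\langle(\varphi_\theta-1)w+y\sigma\big\rangle-\frac{2Q}{q}\,\delta M_1\Big\},\label{U}
\end{align}
where
\begin{equation}
V=(L+2)T+2\varphi_\theta R+Z.
\end{equation}
The five coefficients depend only on $Q$ and $\mu$:
\begin{gather}
T=t(1),\qquad R=\langle t\rangle+T,\qquad Z=2\langle j_1\rangle+2j_1(1)+\int_1^{s_m}\frac{s-1}{4s^2}\,t\,ds,\nonumber\\
W_1=\langle j_0\rangle-R,\qquad W_2=W_1+j_0(1)+\int_1^{s_m}\frac{j_0}{s}\,ds.\label{coef}
\end{gather}
These formulas hold for any neutrino mass.

For a light neutrino we set $\mu=0$, and $U$ drops out of Eq.~(\ref{master}). Then $\sigma_1=Q+1$, and the end points in $\delta M_i$ are $\ln(\Delta+q)$ and $-\ln(\Delta-q)$. Define
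\begin{equation}
\ell=\ln Q,\qquad \ell'=\ln(Q-1),\qquad \Omega=\ell\ell'+\Li_2(1-Q).
\end{equation}
The integrals (\ref{coef}), done in the Appendix, are
\begin{equation}
\boxed{\begin{aligned}
T={}&\frac{(Q-1)^3}{Q^2},\qquad R=T\Big(\ell'-\frac56\Big),\\
Q^2Z={}&(Q^3-3Q^2-3Q+1)\,\Omega-\tfrac13(Q-1)(5Q^2-22Q+5)\,\ell'\\
&+\tfrac1{12}(15Q^3+9Q^2+18Q-10)\,\ell-\tfrac1{24}(Q-1)(23Q^2+204Q-67),\\
Q(W_1+R)={}&6(Q+1)\,\Omega-12(Q-1)\,\ell'-(6Q+9)\,\ell+\tfrac32(Q-1)(Q+17),\\
Q(W_2-W_1)={}&3\ell+\tfrac32(Q-1)(Q-3).
\end{aligned}}\label{closed}
\end{equation}
No integration remains in Eq.~(\ref{master}).

For completeness we give the electron spectrum for arbitrary $\mu$. Here $E$, $p$ and $\eta$ refer to the electron. At fixed $\omega$, the angular averages of the scalar part and of the time component of Eq.~(\ref{T}) are $2\varphi/\omega^2$ and $2\varphi(E+\omega)/\omega^2+\eta/p$. The photon measure is $(\alpha/\pi)\,\omega\,d\omega$. Put
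\begin{equation}
N_0(u)=u\sqrt{u^2-\mu^2},\qquad N_1(u)=c\mu\sqrt{u^2-\mu^2},\qquad N=EN_0+N_1.
\end{equation}
With $u=\Delta-E$, and adding Eqs.~(\ref{virt}) and (\ref{soft}), we find
\begin{align}
\frac{d\Gamma}{dE}={}&\frac{G_F^2\xi\,p}{2\pi^3}\Big\{N(u)+\frac\alpha\pi N(u)\Big[L+\frac{2(\eta-\hat D)}{\beta}+2\varphi\ln(2u-2\mu)\Big]\nonumber\\
&-\frac\alpha\pi\,\frac\eta p\,\big[N_0(u)+EN_1(u)\big]\nonumber\\
&+\frac\alpha\pi\int_0^{u-\mu}\!d\omega\Big[2\varphi\,\frac{N(u-\omega)-N(u)}{\omega}+\Big(2\varphi+\frac{\omega\eta}{p}\Big)N_0(u-\omega)\Big]\Big\}.\label{electron}
\end{align}
For $\mu=0$ this is the known result of Ref.~\cite{Sirlin67}.

\subsection{Total Decay Rate}

The total rate is most easily found at fixed $P_0$. In this subsection $E=P_0=\cosh\eta$ and $p=\sinh\eta$. The replacements (\ref{rule}) give
\begin{equation}
\Gamma=\frac{G_F^2\xi}{2\pi^3}\int_1^{\Delta-\mu}dE\,\big[N_0(\Delta-E)\,\varrho_0+N_1(\Delta-E)\,\varrho_1\big],
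\end{equation}
with $\varrho_0=\int ds\,b\Sigma^0$ and $\varrho_1=\int ds\,b\Sigma_m$. Using Eq.~(\ref{fixedE}) of the Appendix,
\begin{align}
\varrho_0&=pE+\frac\alpha\pi\Big[(L+\tfrac{13}{4})pE+\pi^2E^2-4E^2D+4E(E\eta-p)\ln2p+\tfrac14(10E^2-3)\eta\Big],\nonumber\\
\varrho_1&=p+\frac\alpha\pi\Big[(L+4)p+\pi^2E-4ED+4(E\eta-p)\ln2p+E\eta\Big].\label{rho}
\end{align}

For $\mu=0$ the last integral can also be done:
\begin{equation}
\boxed{\;\Gamma=\frac{G_F^2\xi}{2\pi^3}\Big\{f_0+\frac\alpha\pi\Big[(L+\tfrac{13}{4})f_0+\pi^2f_C+f_1\Big]\Big\}.\;}\label{total}
\end{equation}
With $\eta$, $p$, $D$ and $\chi$ evaluated at $\cosh\eta=\Delta$, the three functions are
\begin{align}
f_0={}&\frac{2\Delta^4-9\Delta^2-8}{60}\,p+\frac{\Delta\eta}{4},\qquad f_C=\frac{\Delta^5}{30}-\frac{\Delta^2}{3}+\frac\Delta2-\frac15,\nonumber\\
f_1={}&\frac{4(3+5\Delta^2)}{15}\,\chi-\Big(\frac{2\Delta^5}{15}+\frac{7\Delta}{8}\Big)D+\Big(\frac{169\Delta^5}{900}+\frac{7\Delta^3}{20}+\frac{123\Delta}{160}\Big)\eta\nonumber\\
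&+\Big(\frac{47\Delta^4}{1200}-\frac{4817\Delta^2}{7200}-\frac{119}{150}\Big)p+\Pi\ln2p,\label{f1}\\
\Pi={}&\Big(\frac{2\Delta^5}{15}-\frac\Delta4\Big)\eta-\Big(\frac{107\Delta^4}{450}-\frac{223\Delta^2}{900}-\frac8{75}\Big)p.\nonumber
\end{align}

\section{Results and Conclusions}

Equations (\ref{master})--(\ref{closed}) give the proton spectrum and asymmetry at order $\alpha$, for any real left and right couplings. Equation (\ref{total}) gives the lifetime at the same order. We first test them in three ways.

(i) The function $\varrho_0$ determines the antineutrino spectrum. Without the Coulomb term it equals $pE[1+\alpha h/(2\pi)]$, where
\[
h=3\ln m_p+\frac{23}{4}-\frac{8D}{\beta}+8\varphi\ln2p+\frac{(7+3\beta^2)\eta}{2\beta}.
\]
This is the function derived by Sirlin \cite{Sirlin11}.

(ii) The proton distribution is inclusive in the electron and the photon, so it must stay finite when $m_e\to0$. This is the limit $Q\to\infty$ at fixed $\theta$, with $\mu=0$. Separate terms of Eqs.~(\ref{X}) and (\ref{Y}) contain single and double logarithms of $m_e$, and all of them cancel:
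\begin{gather}
\frac XQ\to1+\frac\alpha\pi\Big[S+\frac{4\theta}{3\sinh2\theta}\Big],\qquad \frac YQ\to1+\frac\alpha\pi\Big[S+\frac{\varphi_\theta}{6\sinh^2\theta}\Big],\nonumber\\
S=\frac32\ln\frac{m_p}{\sqrt Q}+\frac{\pi^2}{2}+\frac29-2\theta^2+\frac53\,\theta\coth\theta.\label{massless}
\end{gather}

(iii) In the same limit we can integrate the proton spectrum. The term with $a$ is a total derivative and drops out. With $z=\tanh\theta$ and weight $\frac{15}{2}z^2(1-z^2)$, the averages of $\ln(1-z^2)$, of $\theta^2$ and of $\frac53\theta\coth\theta+\frac43\theta/\sinh2\theta$ are $2\ln2-\frac{31}{15}$, $\frac{\pi^2}{12}$ and $\frac{91}{36}$. The derivative $\partial_\Delta$ acting on the logarithm adds $-\frac14$. The relative correction to the rate is then
\[
\frac\alpha\pi\Big[\frac32\ln\frac{m_p}{2\Delta}+\frac{81}{20}-\frac{2\pi^2}{3}+\pi^2\Big].
\]
The large-$\Delta$ limit of Eq.~(\ref{total}), which was obtained with a different order of integration, is the same.

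For the neutron, $\Delta=2.531$. Evaluating Eq.~(\ref{total}) by hand gives $f_0=1.636$, a Coulomb correction of $3.35\%$, and a remaining correction of $1.503\%$. The last number agrees with the usual average of the Sirlin function \cite{CMS}. The correction is not uniform in the proton momentum. For $a=-0.105$ its non-Coulomb part is $1.63\%$ at $q=0$, and near the end point it falls as $(2\alpha/\pi)\varphi_\theta\ln(Q-1)$. For $\mu=0$, the only non-analytic behavior inside the physical region is at $q=\Delta-1$, and Eq.~(\ref{M}) shows that it comes entirely from the Coulomb term.

The formulas also show how the proton responds to right-handed currents. At tree level $X=Y=T(Q)$, so the asymmetry in Eq.~(\ref{master}) depends only on $A+B$. This reflects the lepton exchange symmetry studied by Weinberg \cite{Weinberg}. In the model (\ref{special}),
\begin{equation}
a=\frac{1-\rho^2}{1+3\rho^2},\qquad A+B=\frac{4\rho}{1+3\rho^2},\qquad B-A=-\frac{8\rho^2\lambda}{(1+\lambda^2)(1+3\rho^2)},
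\end{equation}
while $\xi$ and $c$ are even in $\lambda$. The tree-level proton distribution therefore cannot distinguish $\lambda=-1$ from $\lambda=+1$. At order $\alpha$ the combination $(A-B)/2$ appears, with the coefficient $q\,\partial_\Delta Y+\Delta\,\partial_qX$. At the end point, for $\mu=0$, the ratio of this coefficient to the tree-level value of $q\,\partial_\Delta Y$ is
\[
\frac\alpha\pi\,\frac{2\theta}{\sinh2\theta}\simeq6\times10^{-4}.
\]
Elsewhere it follows from Eqs.~(\ref{X}) and (\ref{Y}).

The results have the following limitations. They are of first order in $\alpha$, including the Coulomb term, and they omit terms of order $\alpha\Delta/m_p$. For the Standard Model lifetime, Eq.~(\ref{total}) supplies an analytic form and is less accurate than the numerical two-loop result of Ref.~\cite{Cao}. The proton distribution is inclusive, so experiments with cuts on the electron still need a dedicated integration. We have not run a numerical comparison with the codes of Refs.~\cite{Gluck23,Hayen}. For $\mu\ne0$ we have left the coefficients (\ref{coef}) and the bracket in Eq.~(\ref{U}) as single integrals.

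\appendix*
\section{Integrals}

\emph{Integrals over the rapidity.} Let
\begin{equation}
J_n=\int_{-y}^{y}e^{n\tau}(\cosh y-\cosh\tau)\,d\tau=\frac{\sinh(n+1)y}{n(n+1)}-\frac{\sinh(n-1)y}{n(n-1)}.
\end{equation}
In particular $J_2=\frac23\sinh^3y$ and $J_0=2(y\cosh y-\sinh y)$. The functions $t$, $j_0$ and $j_1$ equal $12s^{3/2}/\sqrt Q$ times $J_2$, $J_0$ and $\partial_nJ_n|_{n=2}$, respectively.

The shift $\eta=\theta+\tau$ gives $I[\sinh n\eta]=2\sqrt{sQ}\,J_n\sinh n\theta$. Its value at $n=2$ and its derivatives at $n=0$ and $n=2$ give the left column of Eq.~(\ref{table}), since $2\Delta q=Q\sinh2\theta$.

For the right column we use $\tilde K=4\sqrt{sQ}\,p\sinh\theta-K$ and
\[
\int_{-y}^y\cosh n\tau\,(\cosh y-\cosh\tau)^2d\tau=\frac{J_{n+1}-J_{n-1}}{n},
\]
which follows by parts. Hence
\begin{align}
\frac{\tilde I[\sinh n\eta]}{4sQ}={}&J_{n+1}\Big[\sinh\theta\cosh(n+1)\theta-\frac{\sinh n\theta}{n}\Big]\nonumber\\
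&-J_{n-1}\Big[\sinh\theta\cosh(n-1)\theta-\frac{\sinh n\theta}{n}\Big].
\end{align}
Its value and its derivative at $n=1$ give $\tilde I[p]$ and $\tilde I[\eta E]$.

For the remaining entry, note that $\varphi/p=-\partial_\eta(\eta/p)$ and
\[
\partial_\eta(K\tilde K)=8sQ\,p\,(\cosh y\cosh\theta-E).
\]
We integrate by parts. The boundary terms vanish with $K$, and the factor $p$ cancels. Using
\begin{equation}
\int_{\theta-y}^{\theta+y}\eta\,d\eta=2\theta y,\qquad \int_{\theta-y}^{\theta+y}\eta E\,d\eta=2\sinh\theta\,(\varphi_\theta\sinh y+y\cosh y),
\end{equation}
we get $\tilde I[\varphi/p]=8sQ\,\varphi_\theta J_0\sinh\theta$. The second of these integrals, together with $\int p\,d\eta=2\sinh\theta\sinh y$, also gives Eq.~(\ref{U}).

\emph{Integrals over the mass for $\mu=0$.} Here $w=Q-s$, $\sigma=Q+s$ and $2y=\ln(Q/s)$, so
\begin{align}
Q^2t&=(Q-s)^3,\qquad Qj_0=12ys(Q+s)-12s(Q-s),\nonumber\\
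2Q^2j_1&=2y(Q^3-3Q^2s-3Qs^2+s^3)-\tfrac53(Q^3-s^3)+9Qs(Q-s).
\end{align}
Polynomial division gives
\begin{equation}
\langle s^k\rangle=\ell'+\sum_{i=1}^k\frac{Q^i-1}{i},\qquad \langle2ys^k\rangle=\Omega+\sum_{i=1}^k\Big(\frac{Q^i-1}{i^2}-\frac\ell i\Big).
\end{equation}
From these we obtain $\langle t\rangle=T(\ell'-\frac{11}{6})$, the value of $\langle j_0\rangle=W_1+R$ shown in Eq.~(\ref{closed}), and
\begin{align}
2Q^2\langle j_1\rangle={}&(Q^3-3Q^2-3Q+1)\,\Omega-\tfrac13(Q-1)(5Q^2-22Q+5)\,\ell'\nonumber\\
&+(3Q^2+\tfrac92Q-\tfrac{11}6)\,\ell+\tfrac1{12}(17Q^3-203Q^2+239Q-53).
\end{align}
The two regular integrals are
\begin{align}
Q^2\int_1^Q\frac{s-1}{4s^2}\,t\,ds&=\tfrac14(Q^3+3Q^2)\,\ell-\tfrac1{24}(17Q^3-9Q^2-9Q+1),\nonumber\\
Q\int_1^Q\frac{j_0}{s}\,ds&=\tfrac32(Q-1)(Q+5)-(6Q+3)\,\ell.
\end{align}
Adding the values at $s=1$ as prescribed in Eq.~(\ref{coef}) gives Eq.~(\ref{closed}).

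\emph{Integrals for the total rate.} At fixed $P_0=E=\cosh\eta$ we have $s=E^2-b^2$ and $0<b<p$. Put $b=E\tanh\tau$. Then
\[
b\varphi(\tau)=E\tau-b,\qquad \frac{d(E\tau-b)}{db}=\frac{b^2}{s},\qquad s-1=\frac{\sinh(\eta-\tau)\sinh(\eta+\tau)}{\cosh^2\tau}.
\]
The last relation gives $\int_0^\eta\ln(s-1)\,d\tau=2\eta\ln2p-D$. Therefore
\begin{align}
\int\frac{2b\varphi(\tau)\,ds}{(s-1)_+}&=2\int_0^p\frac{b^2}{s}\ln(s-1)\,db=4(E\eta-p)\ln2p-2ED+4p,\nonumber\\
\int\frac{b(s-1)}{4s^2}\,ds&=\frac{E\eta}{2}-\frac{3p}{4}+\frac{\eta}{4E}.\label{fixedE}
\end{align}
Together with the delta-function terms of Eq.~(\ref{Sigma}), these give Eq.~(\ref{rho}).

The function $f_1$ is the integral of $(\Delta-E)^2$ times the last three terms in the bracket of $\varrho_0$. Define
\begin{equation}
g_1=\frac{E^5}{5}-\frac{\Delta E^4}{2}+\frac{\Delta^2E^3}{3}-\frac{\Delta^5}{30},\qquad g_2=g_1+(\Delta-E)^2Ep^2.
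\end{equation}
Then $dg_1/dE=E^2(\Delta-E)^2$, and $g_1$ vanishes at $E=\Delta$. Integrating the combination $\eta\ln2p-D$ by parts, we find $f_1=f_a+f_b$ with
\begin{equation}
f_a=\int\eta\Big[\frac{4Eg_1}{p}+\frac p4(\Delta-E)^2(10E^2-3)\Big]d\eta,\qquad f_b=-4\int g_2\ln2p\,d\eta.
\end{equation}
Both integrals run from $E=1$ to $E=\Delta$.

In $f_a$ we divide $Eg_1$ by $p^2=E^2-1$. The remainder yields $\chi$ and $D$, and the quotient is elementary. In $f_b$ we integrate by parts, using $\int_0^\eta\ln2p\,d\eta=\eta\ln2p-D/2$. At $\cosh\eta=\Delta$ the results are
\begin{align}
f_a={}&\frac{4(3+5\Delta^2)}{15}\chi-\Big(\Delta+\frac{\Delta^5}{15}\Big)D+\Big(\frac{169\Delta^5}{900}+\frac{7\Delta^3}{20}+\frac{253\Delta}{160}\Big)\eta\nonumber\\
&-\Big(\frac{6503\Delta^4}{54000}+\frac{90233\Delta^2}{108000}+\frac{2617}{2250}\Big)p,\\
f_b={}&\Pi\ln2p+\Big(\frac\Delta8-\frac{\Delta^5}{15}\Big)D-\frac{13\Delta}{16}\eta+\Big(\frac{4309\Delta^4}{27000}+\frac{8989\Delta^2}{54000}+\frac{416}{1125}\Big)p.\nonumber
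\end{align}
Their sum is Eq.~(\ref{f1}).

\begin{thebibliography}{99}
\bibitem{Beg} M. A. B. B\'eg, R. V. Budny, R. N. Mohapatra and A. Sirlin, Phys. Rev. Lett. {\bf 38}, 1252 (1977).
\bibitem{Dubbers} D. Dubbers and M. G. Schmidt, Rev. Mod. Phys. {\bf 83}, 1111 (2011).
\bibitem{aSPECT} M. Beck {\it et al.}, Phys. Rev. C {\bf 101}, 055506 (2020).
\bibitem{Schumann} M. Schumann {\it et al.}, Phys. Rev. Lett. {\bf 100}, 151801 (2008).
\bibitem{Source} A. Guti\'errez-Rodr\'{\i}guez, M. A. Hern\'andez-Ru\'{\i}z, C. L\'opez-Gonz\'alez and M. Maya, {\it Neutron Beta Decay in a Left-Right Symmetric Model}, arXiv preprint (December 2001).
\bibitem{Nachtmann} O. Nachtmann, Z. Phys. {\bf 215}, 505 (1968).
\bibitem{Wilkinson} D. H. Wilkinson, Nucl. Phys. A {\bf 377}, 474 (1982).
\bibitem{Barry} J. Barry, J. Heeck and W. Rodejohann, arXiv:1404.5955.
\bibitem{Ludl} P. O. Ludl and W. Rodejohann, arXiv:1603.08690.
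\bibitem{Sirlin67} A. Sirlin, Phys. Rev. {\bf 164}, 1767 (1967).
\bibitem{Shann} R. T. Shann, Nuovo Cimento A {\bf 5}, 591 (1971).
\bibitem{Sirlin11} A. Sirlin, Phys. Rev. D {\bf 84}, 014021 (2011).
\bibitem{Cao} Z. Cao, R. J. Hill, R. Plestid and P. Vander Griend, arXiv:2611.34804.
\bibitem{Crosas} \`O. L. Crosas and E. Mereghetti, arXiv:2612.02397.
\bibitem{Gluck23} F. Gl\"uck, JHEP {\bf 09} (2023) 188, arXiv:2205.05042.
\bibitem{Gluck93} F. Gl\"uck, Phys. Rev. D {\bf 47}, 2840 (1993).
\bibitem{Gluck96} F. Gl\"uck, Phys. Lett. B {\bf 376}, 25 (1996).
\bibitem{Ivanov} A. N. Ivanov {\it et al.}, arXiv:1306.4448.
\bibitem{Seng} C.-Y. Seng, arXiv:2312.08630; arXiv:2404.17200.
\bibitem{Hayen} L. Hayen, arXiv:2609.32873.
\bibitem{Bdecay} F. De Fazio and M. Neubert, JHEP {\bf 06} (1999) 017; V. Aquila, P. Gambino, G. Ridolfi and N. Uraltsev, Nucl. Phys. B {\bf 719}, 77 (2005).
\bibitem{JTW} J. D. Jackson, S. B. Treiman and H. W. Wyld, Phys. Rev. {\bf 106}, 517 (1957).
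\bibitem{CMS} A. Czarnecki, W. J. Marciano and A. Sirlin, Phys. Rev. D {\bf 100}, 073008 (2019).
\bibitem{Weinberg} S. Weinberg, Phys. Rev. {\bf 115}, 481 (1959).
\end{thebibliography}

\end{document}
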